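\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[a4paper,margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbf N}
\newcommand{\D}{\mathsf D}
\newcommand{\Hd}{\dot H^1}
\newcommand{\Pot}{\mathcal P}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The energy-critical Dunkl--Schr\"odinger equation]{Large-data scattering for the energy-critical Dunkl--Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove global existence and scattering for the defocusing energy-critical Schr\"odinger equation driven by the Dunkl Laplacian. The result holds for all finite-energy data, all root systems and all nonzero multiplicities with homogeneous dimension greater than two. For the focusing equation we establish scattering below the Sobolev threshold when the roots of positive multiplicity span a subspace of codimension at most two, and we prove the complementary blow-up result. No symmetry of the data is assumed, and the spacetime bounds are explicit. The main tool is a frequency-localized virial estimate in the directions spanned by the roots.
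\end{abstract}

\maketitle

\section{Introduction}

Nonlinear evolution equations are one of the main reasons for developing Sobolev and Besov spaces and their chain rules. For the Dunkl Laplacian these tools are now available. Bui \cite{Bui} obtained wavelet and atomic decompositions together with fractional chain rules, and Leibniz rules were proved in \cite{BHM}. The nonlinear theory has not kept pace. Mejjaoli \cite{Mejjaoli} established Strichartz estimates and the perturbative theory of the Dunkl--Schr\"odinger equation; see \cite{KMSS} for recent local results. We are not aware of any large-data scattering theorem at critical regularity for non-radial solutions of this equation.

In the Euclidean setting, the defocusing energy-critical problem was solved for radial data by Bourgain \cite{Bourgain}, Grillakis \cite{Grillakis} and Tao \cite{Tao}. General data were treated by Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}, Ryckman and Visan \cite{RV}, and Visan \cite{Visan}. The focusing problem below the ground state is due to Kenig and Merle \cite{KM} for radial data, and to Killip and Visan \cite{KV} and Dodson \cite{Dodson} in dimensions at least four. The three-dimensional case appears in the recent preprints \cite{SZ,CH}. The non-radial arguments use translation invariance, Galilean invariance or interaction Morawetz estimates. In the directions of the roots the Dunkl Laplacian has neither invariance, and it is not a local operator.

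In this paper we solve the defocusing problem for every root system and every nonzero multiplicity. We also solve the focusing problem for a class that contains all irreducible root systems in their usual realizations.

Let us fix the notation. Let $R\subset\R^N$ be a reduced root system with $|\nu|^2=2$ for $\nu\in R$. Denote by $\sigma_\nu$ the reflections, by $G$ the group they generate, and by $R_+$ a positive subsystem. Given a $G$-invariant multiplicity $\kappa\ge0$, put
\[
 dw(x)=\prod_{\nu\in R}|\ip x\nu|^{\kappa(\nu)}dx,\qquad
 \Q=N+\sum_{\nu\in R}\kappa(\nu),
\]
\[
 \delta_\nu f(x)=\frac{f(x)-f(\sigma_\nu x)}{\ip\nu x},\qquad
 T_j=\partial_j+\sum_{\nu\in R_+}\kappa(\nu)\nu_j\delta_\nu .
\]
We write $T=(T_1,\dots,T_N)$ and $L=-\Delta_\kappa=-\sum_jT_j^2$. Spatial integrals and norms are taken with respect to $dw$. \emph{We always assume that $\kappa\not\equiv0$ and $\Q>2$.} Let
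\[
 V=\operatorname{span}\{\nu\in R:\kappa(\nu)>0\},\qquad n=\dim V^\perp,
\]
and write $x=x_V+x_\perp$ and $\nabla=(\nabla_V,\nabla_\perp)$ accordingly. The exponents used below are
\[
 p=\frac4{\Q-2},\qquad 2^*=\frac{2\Q}{\Q-2},\qquad
 q=\frac{2(\Q+2)}{\Q-2},\qquad r=\frac{2(\Q+2)}{\Q}.
\]
Let $\Hd$ be the completion of the Schwartz class in the norm $\|L^{1/2}f\|_2$. The Sobolev inequality
\begin{equation}\label{eq:sobolev}
 S\|f\|_{2^*}^2\le\|f\|_{\Hd}^2
\end{equation}
holds with a best constant $S>0$; see \cite{Velicu}. Set $\Pot(f)=\|f\|_{2^*}^{2^*}$ and $\Pot_*=S^{\Q/2}$.

We study the equation
\begin{equation}\label{eq:nls}
 i\partial_tu=Lu+F(u),\qquad F(u)=\iota|u|^pu,\qquad u(0)=u_0\in\Hd,
\end{equation}
which is defocusing for $\iota=1$ and focusing for $\iota=-1$. Its energy is
\[
 E(u)=\tfrac12\|u\|_{\Hd}^2+\tfrac{\iota}{2^*}\Pot(u).
\]
A \emph{solution} on an interval $I$ is a function $u\in C(I;\Hd)$ that satisfies Duhamel's formula and has $Tu\in L^r(I'\times\R^N)$ for every compact $I'\subset I$. A global solution \emph{scatters} if $e^{itL}u(t)$ has limits in $\Hd$ as $t\to\pm\infty$. Constants $C,c>0$, and those implicit in $\lesssim$, depend only on $N,R,\kappa$ and on fixed exponents.

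\medskip
\noindent\textbf{Main results.}\quad
Our first theorem has no restriction on the size of the data.

\begin{theorem}[Defocusing equation]\label{thm:defocusing}
Let $\iota=1$. For every $u_0\in\Hd$, equation \eqref{eq:nls} has a unique global solution. This solution scatters, and
\[
 \|u\|_{L^q(\R\times\R^N)}\le\exp\exp\big(C(1+E(u_0))^C\big).
\]
\end{theorem}

Together with \cite{CKSTT,RV,Visan}, which treat $\kappa\equiv0$, this settles the defocusing problem for all nonnegative multiplicities with $\Q>2$. The second theorem is the analogue of the Kenig--Merle dichotomy.

\begin{theorem}[Focusing equation]\label{thm:focusing}
Let $\iota=-1$, $u_0\in\Hd$ and $\Q E(u_0)=(1-\gamma)\Pot_*$ with $\gamma>0$. Then $\Pot(u_0)\ne\Pot_*$, and the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Pot(u_0)<\Pot_*$ and $n\le2$, the solution is global and scatters. Moreover,
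\[
 \|u\|_{L^q(\R\times\R^N)}\le\exp\exp(C\gamma^{-C}).
\]
\item If $\Pot(u_0)>\Pot_*$ and $|x|u_0\in L^2$, the maximal interval of existence is bounded.
\end{enumerate}
\end{theorem}

\begin{remark*}
The condition $n\le2$ holds for every $\kappa\not\equiv0$ when $N\le3$, and for the root system $A_{N-1}$ in $\R^N$. We do not prove (i) for $n\ge3$, and we do not compute $S$. The constants are not uniform as $\kappa\to0$, so the argument does not reprove the non-radial Euclidean theorems.
\end{remark*}

The scattering statements follow from a single a priori estimate. Define
\[
 \Lambda(f)=\frac{\Q}2\|\nabla_\perp f\|_2^2+\frac{2-n}2\Pot(f).
\]
When the roots of positive multiplicity span $\R^N$, we have $\Lambda=\Pot$.

\begin{theorem}[A priori bound]\label{thm:apriori}
Let $A\ge2$, and let $u$ be a solution on $[t_-,t_+]$ with $\|u(t)\|_{\Hd}\le A$ for all $t$. If $\iota=-1$, assume also that $n\le2$ and that $\Lambda(u(t))\le(1-A^{-1})\Pot_*$ for all $t$. Then
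\[
 \|u\|_{L^q([t_-,t_+]\times\R^N)}\le\exp\exp(A^C).
\]
\end{theorem}

The proof rests on two observations. The first is that the growth of $dw$ makes the equation subcritical away from $V^\perp$. A bubble of energy must therefore lie near $V^\perp$, although it may travel along this subspace. A related effect is used for the inhomogeneous Schr\"odinger equation; see \cite{YZL}.

The second is that a virial identity in the variable $x_V$ does not see this motion. Such an identity is not controlled by the energy in general, because Hardy's inequality in $x_V$ can fail. We remove the frequencies below the reciprocal of the virial radius. The resulting errors are square summable over the radii, since low frequencies carry little energy in a thin neighborhood of $V^\perp$. In the focusing case, an anisotropic form of \eqref{eq:sobolev} shows that for $n\le2$ the partial virial functional is coercive up to the full threshold.

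Several ingredients are borrowed. The division into time intervals, the use of the distant past and the final counting argument follow Bourgain \cite{Bourgain} and Tao \cite{Tao}. Auxiliary norms with less than one derivative were used in \cite{TV}. Averaging over radii appears in \cite{DM}, frequency-localized Morawetz estimates in \cite{CKSTT}, and virial identities in a subset of the variables in \cite{Martel}.

Section~2 contains the linear estimates and the chain rules, and Section~3 the local theory. The virial estimate is proved in Section~4. In Section~5 we locate the bubbles and prove the three theorems.

\section{Preliminaries}

Roots of multiplicity zero affect neither $L$ nor $dw$, so we discard them. Thus $V=\operatorname{span}R$, and $G$ fixes $V^\perp$ pointwise. Put
\[
 \rho(x)=|x_V|,\qquad \Q_V=\Q-n>1,\qquad \theta=\Q_V/\Q,
\]
and let $d(x,y)=\min_{\sigma\in G}|x-\sigma y|$ be the orbit distance. Recall that
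\[
 w(B(x,t))\simeq t^N\prod_{\nu\in R}(|\ip x\nu|+t)^{\kappa(\nu)}.
\]
Since $R$ spans $V$, with $\kappa_0=\min\kappa>0$ we have
\begin{equation}\label{eq:volume}
 w(B(x,t))\gtrsim t^{\Q}\Big(1+\frac{\rho(x)}t\Big)^{\kappa_0},
 \qquad w(B(y,t))=ct^{\Q}\quad(y\in V^\perp).
\end{equation}

We use a gradient that keeps the reflection terms separate:
\[
 \D f=\big(\nabla f,(\kappa(\nu)^{1/2}\delta_\nu f)_{\nu\in R_+}\big).
\]
The vector $\D_Vf$ is defined in the same way with $\nabla_V$ in place of $\nabla$. The operators $T_j$ are skew-symmetric, commute with $L$, and are linear combinations of the components of $\D$. Integration by parts gives
\begin{equation}\label{eq:form}
 \ip{Lf}g=\int Tf\cdot\overline{Tg}\,dw=\int\D f\cdot\overline{\D g}\,dw .
\end{equation}
Note that $\delta_\nu(hf)=h\,\delta_\nu f$ whenever $h$ is $G$-invariant.

Fix an even smooth function $0\le\chi\le1$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. The letters $\lambda,\mu$ range over $2^{\mathbb Z}$. Put
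\[
 P_{\le\lambda}=\chi(\sqrt L/\lambda),\qquad
 P_\lambda=P_{\le\lambda}-P_{\le\lambda/2},\qquad
 \Pi_k=P_{\le2^k}-P_{\le2^{-k}}.
\]
We need the following consequence of the heat kernel bounds of \cite{ADH}, stated in \cite[Proposition~2.3]{Bui}. If $\vartheta\in C_c^\infty(\R)$ is even, the kernel $K_\lambda$ of $\vartheta(\sqrt L/\lambda)$ satisfies
\begin{equation}\label{eq:kernel}
 |\partial_x^\alpha\partial_y^\beta K_\lambda(x,y)|
 \lesssim_{\alpha,\beta,M}
 \frac{\lambda^{|\alpha|+|\beta|}}{w(B(x,1/\lambda))}(1+\lambda d(x,y))^{-M}
\end{equation}
for all $\alpha,\beta,M$.

The kernel $\lambda^{-1}\D_xK_\lambda$ also satisfies \eqref{eq:kernel}. This is immediate where $|\ip\nu x|\ge1/\lambda$. Elsewhere, write $\delta_\nu$ as an average of $\nu\cdot\nabla$ over the segment $[\sigma_\nu x,x]$. Consequently, for $1\le a\le b\le\infty$,
\begin{equation}\label{eq:bernstein}
\begin{gathered}
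 \|\vartheta(\sqrt L/\lambda)f\|_b+\lambda^{-1}\|\D\vartheta(\sqrt L/\lambda)f\|_b
 \lesssim\lambda^{\Q(1/a-1/b)}\|f\|_a,\\
 \|P_\lambda f\|_a\lesssim\lambda^{-1}\|Tf\|_a .
\end{gathered}
\end{equation}
The second line uses $P_\lambda=-\sum_jT_jL^{-1}P_\lambda T_j$. We also have $\Pi_kf\to f$ in $\Hd$, and in $L^a$ for $1<a<\infty$.

\begin{lemma}\label{lem:slab}
If $\lambda\ell\le1$ and $1\le a<\infty$, then
\[
 \|P_\lambda f\|_{L^a(\rho\le2\ell)}+\lambda^{-1}\|\D P_\lambda f\|_{L^a(\rho\le2\ell)}
 \lesssim(\lambda\ell)^{1/a}\|P_\lambda f\|_a .
\]
\end{lemma}

\begin{proof}
Choose $\vartheta$ with $\vartheta(\sqrt L/\lambda)P_\lambda=P_\lambda$, and let $k$ be $K_\lambda$ or $\lambda^{-1}\D_xK_\lambda$. Then $\int|k(x,y)|\,dw(y)\lesssim1$. Since $d(x,y)\ge|x_\perp-y_\perp|$, we also have
\[
 |k(x,y)|\lesssim\lambda^{\Q}(1+\lambda|x_\perp-y_\perp|)^{-n-1}.
\]
The density of $dw$ depends only on $x_V$, so
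$\int_{\rho(x)\le2\ell}|k(x,y)|\,dw(x)\lesssim(\lambda\ell)^{\Q_V}\le\lambda\ell$.
Schur's test gives the result.
\end{proof}

In the next lemma, the bound for the Dunkl--Riesz transforms is due to Amri and Sifi \cite{AS}, and the bound for $\nabla L^{-1/2}$ to Dziuba\'nski and Hejna-{\L}y\.zwa \cite{DH}. We need each $\delta_\nu$ as well. Estimate \eqref{eq:chain2} is a dyadic form of the chain rule in \cite[Theorem~5.2]{Bui}.

\begin{lemma}\label{lem:chain}
Let $f\in\Hd$ and $1<a,b,m<\infty$. Then $\|\D f\|_m\simeq\|Tf\|_m$. If $1/b=p/a+1/m$, then
\begin{align}
 \|TF(f)\|_b&\lesssim\|f\|_a^p\|Tf\|_m,\label{eq:chain1}\\
 \|P_\lambda F(f)\|_b&\lesssim\|f\|_a^p\sum_\mu\min\{1,\mu/\lambda\}\|P_\mu f\|_m.\label{eq:chain2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:form}, the operator $\D L^{-1/2}$ is bounded on $L^2$. It equals $\sum_\lambda\lambda^{-1}\D\vartheta(\sqrt L/\lambda)$ with $\vartheta(t)=(\chi(t)-\chi(2t))/|t|$. Summing \eqref{eq:kernel} in $\lambda$, we find that its kernel $k$ satisfies
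\[
 |k(x,y)|+d(x,y)\,|\nabla_{x,y}k(x,y)|\lesssim w(B(x,d(x,y)))^{-1}.
\]
Let $\mathcal C$ be a closed Weyl chamber. For $x,y\in\mathcal C$ and $\sigma,\sigma'\in G$ we have $d(\sigma x,\sigma'y)=|x-y|$. Each block $k(\sigma x,\sigma'y)$ is thus a Calder\'on--Zygmund kernel on the space of homogeneous type $(\mathcal C,|\cdot|,dw)$. By \cite{CW}, $\D L^{-1/2}$ is bounded on $L^m$, and hence so is $T_jL^{-1/2}$. The first assertion follows from
$\D f=-\sum_j(\D L^{-1/2})(T_jL^{-1/2})T_jf$.

For smooth $f$ we have
\[
 |\D F(f)(x)|\lesssim\max_{\sigma\in G}|f(\sigma x)|^p\,|\D f(x)|.
\]
H\"older's inequality gives \eqref{eq:chain1} for $\Pi_kf$. Since $F(\Pi_kf)\to F(f)$ in $L^{(2^*)'}$, the general case follows by weak compactness.

Finally, write $F(f)=F(P_{\le\lambda}f)+[F(f)-F(P_{\le\lambda}f)]$. Apply \eqref{eq:bernstein} and \eqref{eq:chain1} to the first term. The second is bounded pointwise by $C(|f|^p+|P_{\le\lambda}f|^p)|f-P_{\le\lambda}f|$. This proves \eqref{eq:chain2}.
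\end{proof}

The explicit kernel of $e^{-itL}$ is bounded by $C|t|^{-\Q/2}$, because the Dunkl kernel with one imaginary argument is bounded by $1$; see \cite{Rosler,Mejjaoli}. Hence
\begin{equation}\label{eq:dispersive}
 \|e^{-itL}f\|_b\lesssim|t|^{-\Q(1/2-1/b)}\|f\|_{b'},\qquad2\le b\le\infty.
\end{equation}
By \cite{KT}, if $(i\partial_t-L)v=H_1+H_2$ on an interval containing $t_0$, then
\begin{equation}\label{eq:strichartz}
 \|v\|_{C_tL^2}+\|v\|_{L^r_{t,x}}
 \lesssim\|v(t_0)\|_2+\|H_1\|_{L^{r'}_{t,x}}+\|H_2\|_{L^1_tL^2}.
\end{equation}

\section{Local theory}

Put $s=\Q/(\Q+2)$. We shall use the relations
\begin{gather*}
 \Q\Big(\frac12-\frac1r\Big)=\Q\Big(\frac1r-\frac1q\Big)=s,\qquad
 2s-1=\frac2q,\qquad \frac rq=1-\frac2\Q,\\
 \frac pq+\frac1r=\frac1{r'},\qquad\frac{p+1}q=\frac12.
\end{gather*}
Define
\[
 Z(v;I)=\|v\|_{L^q(I\times\R^N)},\quad
 W(v;I)=\|Tv\|_{L^r(I\times\R^N)},\quad
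 B_\lambda(f)=\lambda^{1-s}\|P_\lambda f\|_r.
\]
By \eqref{eq:bernstein}, $B_\lambda(f)\lesssim\lambda\|P_\lambda f\|_2\lesssim\|f\|_{\Hd}$ and
\[
 \|P_\lambda f\|_q\lesssim\min\{\lambda^{2/q}B_\lambda(f),\ \lambda^{s-1}\|Tf\|_r\}.
\]
Summing two geometric series, we obtain for any set $\Gamma$ of frequencies
\begin{equation}\label{eq:refined}
 Z\Big(\sum_{\lambda\in\Gamma}P_\lambda v;I\Big)
 \lesssim\Big(\sup_{t\in I,\,\lambda\in\Gamma}B_\lambda(v(t))\Big)^{2/\Q}W(v;I)^{r/q}.
\end{equation}
In particular, on compact intervals every solution has $u\in L^q_{t,x}$ and $F(u)\in L^2_{t,x}$.

\begin{proposition}\label{prop:local}
For every $u_0\in\Hd$ there is a unique maximal solution $u$, defined on an interval $(T_-,T_+)$. It has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a constant $\eta>0$, independent of $u$, such that $Z(u;I)\le\eta$ implies
\[
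 W(u;I)+\sup_I\|u(t)\|_{\Hd}\lesssim\inf_I\|u(t)\|_{\Hd}.
\]
\item If $Z(u;(T_-,T_+))<\infty$, then $u$ is global and scatters.
\item The energy is conserved. If $u_0\in L^2$, then $u\in C_tL^2$.
\item Let $y\in V^\perp$, $\ell>0$ and $\zeta(x)=\chi(|x-y|/\ell)$. For $t,t'\in I$,
\[
 \big|\|\zeta u(t)\|_2-\|\zeta u(t')\|_2\big|\lesssim\ell^{-1}|t-t'|\sup_I\|u\|_{\Hd}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:chain1} and H\"older's inequality,
\begin{equation}\label{eq:nonlinear}
 \|TF(u)\|_{L^{r'}_{t,x}}\lesssim Z(u)^pW(u),\qquad
 \|F(u)-F(\tilde u)\|_{L^{r'}_{t,x}}\lesssim(Z(u)+Z(\tilde u))^p\|u-\tilde u\|_{L^r_{t,x}}.
\end{equation}
Let $u_0\ne0$ and $v_0=e^{-itL}u_0$. Given a small $\varepsilon>0$, choose a bounded interval around $0$ on which $W(v_0)\le\varepsilon$. Consider the functions $u$ such that
\[
 u-v_0\in L^r_{t,x},\qquad
 \|u\|_{L^\infty_t\Hd}\le2\|u_0\|_{\Hd},\qquad W(u)\le2\varepsilon.
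\]
They form a complete space for the distance $\|u-\tilde u\|_{L^r_{t,x}}$, and $Z(u)$ is small on this space by \eqref{eq:refined}. Since $F(u)\in L^2_{t,x}\subset L^1_tL^2$, the Duhamel term belongs to $L^r_{t,x}\cap C_tL^2$. By \eqref{eq:strichartz} and \eqref{eq:nonlinear}, the Duhamel map is a contraction of this space for small $\varepsilon$.

For any solution, $u-v_0$ lies locally in $L^r_{t,x}\cap C_tL^2$ for the same reason. This gives uniqueness, by \eqref{eq:nonlinear}, and the second part of (iii).

Part (i) follows from \eqref{eq:strichartz} and \eqref{eq:nonlinear} by absorption. Under the hypothesis of (ii), finitely many applications of (i) give $TF(u)\in L^{r'}((T_-,T_+)\times\R^N)$. Then $e^{itL}u(t)$ converges in $\Hd$ at both endpoints, and local existence forces these to be infinite.

For the energy, put $u_k=\Pi_ku$. Then
\[
 \frac d{dt}E(u_k)=-\Im\big[\ip{T\Pi_ku_k}{TF(u)}+\ip{TF(u_k)}{Tu_k}+\ip{F(u_k)}{\Pi_kF(u)}\big].
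\]
On a compact time interval, $Tu_k$ and $T\Pi_ku_k$ tend to $Tu$ in $L^r_{t,x}$, while $TF(u_k)$ tends weakly to $TF(u)$ in $L^{r'}_{t,x}$. Both $F(u_k)$ and $\Pi_kF(u)$ tend to $F(u)$ in $L^2_{t,x}$. The time integral of the bracket therefore has a real limit, and $E(u)$ is constant.

In (iv), the function $\zeta$ is $G$-invariant, and multiplication by $\zeta^2$ is bounded on $\Hd$. Since $u\in C^1_t(\Hd)^*$, formula \eqref{eq:form} gives
\[
 \frac d{dt}\|\zeta u\|_2^2=2\Im\int\bar u\,\nabla(\zeta^2)\cdot\nabla u\,dw
 =O\big(\ell^{-1}\|\zeta u\|_2\|u\|_{\Hd}\big).\qedhere
\]
\end{proof}

\section{The virial estimate}

We begin with the coercivity of the partial virial functional
\[
 \K(f)=\|\D_Vf\|_2^2+\iota\theta\Pot(f).
\]

\begin{lemma}\label{lem:coercive}
Let $\iota=-1$, $n\le2$ and $0\ne f\in\Hd$. Then
\begin{equation}\label{eq:coercive}
 \K(f)\ge\theta\Pot(f)\Big[\Big(\frac{\Pot_*}{\Lambda(f)}\Big)^{2/\Q_V}-1\Big].
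\end{equation}
If in addition $\Q E(f)<\Pot_*$ and $\Pot(f)<\Pot_*$, then $\Lambda(f)\le\Q E(f)$.
\end{lemma}

\begin{proof}
For $n=0$, \eqref{eq:coercive} is \eqref{eq:sobolev}. For $n\in\{1,2\}$ put $U=\|\D_Vf\|_2^2/\theta$ and $Y=\|\nabla_\perp f\|_2^2/(1-\theta)$. Applying \eqref{eq:sobolev} to $f(x_V+\tau x_\perp)$ gives
\[
 S\Pot^{2/2^*}\le\theta\tau^{-2(1-\theta)}U+(1-\theta)\tau^{2\theta}Y,\qquad\tau>0.
\]
Thus $U,Y>0$. Choose $\tau^2=U/Y$ and raise the result to the power $\Q$. This yields $\Pot_*^2\Pot^{\Q-2}\le U^{\Q_V}Y^n$. Since $\Lambda=\frac n2Y+\frac{2-n}2\Pot$, the arithmetic--geometric mean inequality gives
\[
 \Big(\frac U{\Pot}\Big)^{\Q_V}\ge\frac{\Pot_*^2}{Y^n\Pot^{2-n}}\ge\Big(\frac{\Pot_*}\Lambda\Big)^2.
\]
This is \eqref{eq:coercive}.

For the last assertion, observe that $\Q E=\Lambda+\frac\Q2\K$. Suppose that $\Lambda\ge\Pot_*$. By \eqref{eq:coercive} and $\Pot<\Pot_*$,
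\[
 \K\ge-\theta\Pot_*\frac2{\Q_V}\log\frac\Lambda{\Pot_*}\ge-\frac2\Q(\Lambda-\Pot_*).
\]
Then $\Q E\ge\Pot_*$, which is excluded. Hence $\Lambda<\Pot_*$, so $\K\ge0$ and $\Lambda\le\Q E$.
\end{proof}

Fix a smooth $\psi\ge0$ on $[0,\infty)$ that equals $t^2$ on $[0,1]$ and is constant on $[2,\infty)$. For $\ell>0$ put
\[
 h=\ell^2\psi(\rho/\ell),\qquad
 g=\Delta_\kappa h=h''+(\Q_V-1)h'/\rho,\qquad
 \A=2\nabla h\cdot\nabla+g,
\]
where primes denote derivatives in $\rho$. The coefficients of $\A$ are supported in $\{\rho\le2\ell\}$, with $|\nabla h|\lesssim\ell$ and $|g|\lesssim1$. We have $\operatorname{div}(w\nabla h)=gw$, where $w$ is the density of $dw$, so $\A$ is skew-symmetric. Set $M(f)=\Im\ip{\A f}f$ and
\[
 \mathcal Q(f)=\int\Big[4\nabla^2h(\nabla f,\nabla\bar f)
 +\frac{4h'}\rho\sum_{\nu\in R_+}\kappa(\nu)|\delta_\nu f|^2-(\Delta_\kappa g)|f|^2\Big]dw .
\]
On $\{\rho\le\ell\}$ we have $g=2\Q_V$, and the integrand of $\mathcal Q(f)$ equals $8|\D_Vf|^2$.

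\begin{lemma}\label{lem:virial}
If $v\in C(I;L^2\cap\Hd)$ and $(i\partial_t-L)v=H\in L^2(I\times\R^N)$, then $M(v)$ is absolutely continuous and
\begin{equation}\label{eq:virial}
 \frac d{dt}M(v)=\mathcal Q(v)+2\Re\ip{\A v}H.
\end{equation}
For $f\in\Hd\cap L^q$,
\begin{equation}\label{eq:potential}
 \Re\ip{\A f}{F(f)}=\frac{2\iota}\Q\int g|f|^{2^*}dw.
\end{equation}
The same statements hold if $V$ is replaced by $\R^N$ in the definitions.
\end{lemma}

\begin{proof}
Let $f$ be a Schwartz function and put $\mathcal Y=\nabla h\cdot\nabla$. This vector field commutes with $G$. Since $R\subset V$, we have $\mathcal Y\ip\nu x=(h'/\rho)\ip\nu x$, and hence $\delta_\nu\mathcal Yf=\mathcal Y\delta_\nu f+(h'/\rho)\delta_\nu f$. It follows that
\begin{align*}
 \Re\,\D(\mathcal Yf)\cdot\overline{\D f}
 &=\nabla^2h(\nabla f,\nabla\bar f)+\frac{h'}\rho\sum_{\nu\in R_+}\kappa(\nu)|\delta_\nu f|^2+\frac12\mathcal Y|\D f|^2,\\
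 \Re\,\D(gf)\cdot\overline{\D f}&=g|\D f|^2+\frac12\nabla g\cdot\nabla|f|^2.
\end{align*}
Integration by parts gives $2\Re\ip{\A f}{Lf}=\mathcal Q(f)$. By density, this identity holds on the domain of $L$.

For $v_k=\Pi_kv$, skew-symmetry gives
\[
 \frac d{dt}M(v_k)=2\Re\ip{\A v_k}{Lv_k+\Pi_kH}.
\]
Integrating in time and letting $k\to\infty$ proves \eqref{eq:virial}.

For \eqref{eq:potential}, integrate by parts in the identity
\[
 \Re(2|f|^p\bar f\,\mathcal Yf)=\frac2{2^*}\mathcal Y|f|^{2^*}
\]
with $\Pi_kf$ in place of $f$, and pass to the limit. The only property of $V$ used here is that it contains $R$.
\end{proof}

From now on $u$ and $A$ are as in Theorem~\ref{thm:apriori}. Since $A\ge2$, multiplicative constants can be absorbed into $A^C$.

\begin{proposition}\label{prop:morawetz}
For every interval $I\subset[t_-,t_+]$, every $\ell_0\in2^{\mathbb Z}$ and every integer $k\ge1$,
\[
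 \int_I\int_{\rho\le\ell_0}|u|^{2^*}dw\,dt\le A^C\big(4^k\ell_0^2+k^{-1/2}|I|\big).
\]
\end{proposition}

\begin{proof}
Fix $\ell\in2^{\mathbb Z}$. Put $u^\flat=P_{\le1/\ell}u$, $u^\sharp=u-u^\flat$ and $F^\flat=P_{\le1/\ell}F(u)$. Define
\begin{align*}
 c_\ell(t)&=\sum_\lambda\min\{\lambda\ell,(\lambda\ell)^{-1}\}^{1/2^*}\lambda\|P_\lambda u(t)\|_2,\\
 e_\ell(t)&=c_\ell(t)+\int_{\ell\le\rho\le2\ell}\big(|\D u|^2+|u|^{2^*}\big)dw .
\end{align*}
Young's inequality gives $\sum_\ell c_\ell^2\lesssim A^2$. Therefore, at each time,
\begin{equation}\label{eq:errors}
 \sum_{j=0}^{k-1}e_{2^j\ell_0}\le A^Ck^{1/2}.
\end{equation}
By \eqref{eq:bernstein} and Lemma~\ref{lem:slab},
\begin{equation}\label{eq:envelope}
 \ell^{-1}\|u^\sharp\|_2+\ell\|\nabla u^\flat\|_{2^*}
 +\|u^\flat\|_{L^{2^*}(\rho\le2\ell)}+\|\D u^\flat\|_{L^2(\rho\le2\ell)}\lesssim c_\ell .
\end{equation}
In particular, $|M(u^\sharp)|\lesssim A^2\ell^2$ and $\|\A u^\flat\|_{2^*}\lesssim c_\ell$. Since $\|F(u)\|_{(2^*)'}\le A^C$, estimate \eqref{eq:bernstein} also gives $\|\A F^\flat\|_2\le A^C/\ell$.

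\emph{The derivative.} Apply Lemma~\ref{lem:virial} to $u^\sharp$, with $H=F(u)-F^\flat$. For almost every $t$,
\[
 \frac d{dt}M(u^\sharp)=\mathcal Q(u^\sharp)+\frac{4\iota}\Q\int g|u|^{2^*}dw
 -2\Re\ip{\A u^\flat}{F(u)}+2\Re\ip{u^\sharp}{\A F^\flat}.
\]
The last two terms are $O(A^Cc_\ell)$. Let $f=\chi(\rho/\ell)u^\sharp$. Since $|\Delta_\kappa g|\lesssim\ell^{-2}$, we have
\[
 \big|\mathcal Q(u^\sharp)-8\|\D_Vf\|_2^2\big|
 \lesssim\int_{\ell\le\rho\le2\ell}|\D u^\sharp|^2dw+\ell^{-2}\|u^\sharp\|_2^2\le A^Ce_\ell .
\]
Also $\|f-\chi(\rho/\ell)u\|_{2^*}\lesssim c_\ell$ by \eqref{eq:envelope}. Hence both $(2\Q_V)^{-1}\int g|u|^{2^*}dw$ and $\int_{\rho\le\ell}|u|^{2^*}dw$ equal $\Pot(f)+O(A^Ce_\ell)$. We conclude that
\[
 \frac d{dt}M(u^\sharp)=8\K(f)+O(A^Ce_\ell).
\]

\emph{Coercivity.} We claim that $\K(f)\ge A^{-C}\Pot(f)-A^Cc_\ell$. This is clear if $\iota=1$ or $f=0$, so let $\iota=-1$ and $f\ne0$. The cutoff $\chi(\rho/\ell)$ commutes with $\nabla_\perp$, and $n\le2$. Thus \eqref{eq:envelope} gives
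\[
 \Lambda(f)\le\Lambda(u)+A^Cc_\ell.
\]
If $\Lambda(f)\le(1-(2A)^{-1})\Pot_*$, the claim follows from \eqref{eq:coercive}. Otherwise $c_\ell\ge A^{-C}$, and the claim holds because $\Pot(f)\le A^C$.

Integrating over $I$, we have shown that
\[
 \int_I\int_{\rho\le\ell}|u|^{2^*}dw\,dt\le A^C\Big(\ell^2+\int_Ie_\ell\,dt\Big).
\]
Average this inequality over $\ell=2^j\ell_0$ with $0\le j<k$, and use \eqref{eq:errors}.
\end{proof}

\section{Concentration and proofs of the main results}

\subsection{Location and size of the bubbles}

The following lemma takes the place of radial symmetry.

\begin{lemma}\label{lem:pinning}
Suppose that $\|f\|_{\Hd}\le A$ and $B_\lambda(f)\ge A^{-C_1}$. Then there is $y\in V^\perp$ such that
\[
 \|f\|_{L^2(B(y,A^C/\lambda))}\ge A^{-C}\lambda^{-1},
\]
where $C$ depends also on $C_1$.
\end{lemma}

\begin{proof}
By scaling we may take $\lambda=1$. Since $\|P_1f\|_2\lesssim A$ and $r>2$, there is a point $x_0$ with $|P_1f(x_0)|\ge A^{-C}$. On the other hand, \eqref{eq:kernel}, \eqref{eq:sobolev} and \eqref{eq:volume} give
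\[
 |P_1f(x_0)|\lesssim w(B(x_0,1))^{-1/2^*}\|f\|_{2^*}\lesssim A(1+\rho(x_0))^{-\kappa_0/2^*}.
\]
Hence $\rho(x_0)\le A^C$. Splitting the integral that defines $P_1f(x_0)$, we obtain for $\ell\ge1$
\[
 |P_1f(x_0)|\lesssim\|f\|_{L^2(d(\cdot,x_0)\le\ell)}+A\ell^{-1}.
\]
Take $\ell$ to be a sufficiently large power of $A$, and let $y=(x_0)_\perp$. If $d(z,x_0)\le\ell$, then $|z-y|\le\ell+\rho(x_0)$, because $G$ fixes $y$. The lemma follows.
\end{proof}

To determine the size of a bubble we use the norms
\[
 X_\lambda(v;I)=\lambda^s\|P_\lambda v\|_{L^q(I;L^r)}=\lambda^{2/q}\|B_\lambda(v(t))\|_{L^q(I)},
 \qquad X=\sup_\lambda X_\lambda .
\]
With $\beta=\sup_IB_\lambda(v(t))$, H\"older's inequality in time gives
\begin{equation}\label{eq:X}
\begin{gathered}
 X_\lambda(v;I)\le\big(\lambda\|P_\lambda v\|_{L^r(I\times\R^N)}\big)^{r/q}\beta^{2/\Q}\lesssim W(v;I)^{r/q}\beta^{2/\Q},\\
 X_\lambda(v;I)\le(\lambda^2|I|)^{1/q}\beta .
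\end{gathered}
\end{equation}
For an interval $J\subset[t_-,t_+]$, write
\[
 \I_J(t)=-i\int_{J\cap\{\tau<t\}}e^{-i(t-\tau)L}F(u(\tau))\,d\tau,
\]
and put $u_\pm(t)=e^{-i(t-t_\pm)L}u(t_\pm)$.

\begin{lemma}\label{lem:duhamel}
We have
\begin{equation}\label{eq:near}
 X(\I_J;\R)\lesssim Z(u;J)^pX(u;J).
\end{equation}
Moreover, there is $\epsilon>0$ such that, for $J=[t_-,t']$ and $t>t'$,
\begin{equation}\label{eq:far}
 B_\lambda(\I_J(t))\le A^C\big(\lambda^2(t-t')\big)^{-\epsilon}.
\end{equation}
\end{lemma}

\begin{proof}
Since $0<s<1$, estimate \eqref{eq:chain2} with $(a,b,m)=(q,r',r)$ gives
\[
 \|P_\lambda F(u)\|_{L^2(J;L^{r'})}\lesssim\lambda^{-s}Z(u;J)^pX(u;J).
\]
By \eqref{eq:dispersive}, $e^{-itL}$ maps $L^{r'}$ to $L^r$ with norm $O(|t|^{-s})$. Convolution with $|t|^{-s}$ maps $L^2(\R)$ to $L^q(\R)$, because $1/q=1/2-(1-s)$. This proves \eqref{eq:near}.

Next fix $0<\alpha<\min\{1,\Q/2-1\}$, and put
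\[
 \frac1m=\frac12-\frac{1-\alpha}\Q,\qquad\frac1b=\frac12-\frac{1+\alpha}\Q.
\]
Then $1/b'=p/2^*+1/m$ and $\|P_\mu u\|_m\lesssim A\mu^{-\alpha}$. Hence \eqref{eq:chain2} gives $\|P_\lambda F(u)\|_{b'}\le A^C\lambda^{-\alpha}$. Using \eqref{eq:dispersive}, we get
\[
 \|P_\lambda\I_J(t)\|_b\le A^C\lambda^{-\alpha}\int_{t-t'}^\infty\tau^{-1-\alpha}d\tau
 \le A^C\lambda^\alpha\big(\lambda^2(t-t')\big)^{-\alpha}.
\]
We also have
\begin{equation}\label{eq:free}
 \I_J(t)=e^{-i(t-t')L}u(t')-u_-(t),
\end{equation}
so $\|P_\lambda\I_J(t)\|_2\lesssim A/\lambda$. Since $2<r<b$, interpolation yields \eqref{eq:far} with $\epsilon=\alpha s/(1+\alpha)$.
\end{proof}

Decrease the constant $\eta$ of Proposition~\ref{prop:local} so that \eqref{eq:near} gives $X(\I_J;\R)\le\frac14X(u;J)$ whenever $Z(u;J)\le\eta$. Divide $[t_-,t_+]$ into finitely many consecutive intervals $I_j$ with $Z(u;I_j)=\eta$, and a last interval on which $Z\le\eta$. Put $\ell_j=|I_j|^{1/2}$. By Proposition~\ref{prop:local}(i) and \eqref{eq:X},
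\[
 W(u;I_j)+X(u;I_j)\lesssim A.
\]
Call $I_j$ \emph{good} if $X(u_+;I_j)$ and $X(u_-;I_j)$ are both at most $A^{-C_0}$. The large constant $C_0$ is fixed in the next proof. By \eqref{eq:X} and \eqref{eq:strichartz},
\[
 \sum_jX(u_\pm;I_j)^q\le\sum_\lambda X_\lambda(u_\pm;\R)^q
 \lesssim\sum_\lambda\big(\lambda\|P_\lambda u(t_\pm)\|_2\big)^q\lesssim A^q.
\]
Thus all but at most $A^C$ of the intervals are good.

\begin{proposition}\label{prop:bubble}
For each good interval $I_j$ there is $y_j\in V^\perp$ with the following property. If $K\ge1$, $t\in[t_-,t_+]$ and $\operatorname{dist}(t,I_j)\le K\ell_j^2$, then
\[
 \|u(t)\|_{L^2(B(y_j,A^CK\ell_j))}\ge A^{-C}\ell_j .
\]
\end{proposition}

\begin{proof}
One half of $I_j$ has $Z$-norm at least $\eta/2$. Replacing $u(t)$ by $\overline{u(-t)}$ if necessary, we may assume that it is the right half. Divide the left half into $k$ equal parts, where $k$ is chosen below. One of them, $I''=[t',t'']$, has $Z(u;I'')\le k^{-1/q}\eta$. Let $I'=[t'',\sup I_j]$ and $\xi=X(u;I')$. Note that $Z(u;I')\ge\eta/2$.

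\emph{Step 1: a lower bound for $\xi$.} We have $Z(P_{\le\lambda_0}u;I')\lesssim A(\lambda_0^2|I'|)^{1/q}$. Choose $\lambda_0$ so that this norm is at most $\eta/4$ and $\lambda_0^2|I'|\ge A^{-C}$. By \eqref{eq:refined}, there are $t_0\in I'$ and $\lambda>\lambda_0$ with $B_\lambda(u(t_0))\ge A^{-C}$.

The equation and \eqref{eq:bernstein} give $\|\partial_tP_\lambda u\|_2\le A^C\lambda$. Hence $t\mapsto B_\lambda(u(t))$ is Lipschitz with constant $A^C\lambda^2$. It therefore stays above $A^{-C}$ on a subinterval of $I'$ of length at least $A^{-C}\lambda^{-2}$. We obtain
\[
 \xi\ge A^{-C_2},
\]
with $C_2$ independent of $k$ and $C_0$.

\emph{Step 2: the frequency.} Take $C_0=C_2+3$, so that $X(u_-;I')\le\xi/8$. By \eqref{eq:near}, $X(\I_{I''};\R)\lesssim k^{-p/q}A$. Choose $k\le A^C$ so that this norm is at most $A^{-C_2}/8$. On $I'$ we have
\[
 u=u_-+\I_{[t_-,t']}+\I_{I''}+\I_{I'},
\]
and $X(\I_{I'};I')\le\xi/4$. Pick a frequency $\lambda$ with $X_\lambda(u;I')\ge3\xi/4$. Then
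\[
 X_\lambda(\I_{[t_-,t']};I')\ge\xi/4\ge A^{-C}.
\]
By \eqref{eq:free} and \eqref{eq:strichartz}, $W(\I_{[t_-,t']};I')\lesssim A$. Also $t-t'\ge\ell_j^2/(2k)$ on $I'$. The first line of \eqref{eq:X} and \eqref{eq:far} now imply $\lambda\ell_j\le A^C$.

Applied to $u$, the two lines of \eqref{eq:X} give $\sup_{I'}B_\lambda(u(t))\ge A^{-C}$ and $\lambda\ell_j\ge A^{-C}$.

\emph{Step 3: persistence.} By Lemma~\ref{lem:pinning}, there are $t_1\in I_j$ and $y_j\in V^\perp$ such that
\[
 \|u(t_1)\|_{L^2(B(y_j,A^C\ell_j))}\ge A^{-C}\ell_j.
\]
Since $|t-t_1|\le2K\ell_j^2$, the conclusion follows from Proposition~\ref{prop:local}(iv) with $\ell=A^{C'}K\ell_j$ and $C'$ sufficiently large.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:apriori}]
Call a nonempty family of consecutive good intervals a \emph{block}. Since at most $A^C$ intervals are not good, it suffices to show that every block has at most $\exp\exp(A^C)$ members.

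\emph{Every block contains a long interval.} Let $I$ be the union of a block, and let $\ell_*$ be the largest of its numbers $\ell_j$. Proposition~\ref{prop:bubble} with $K=1$, H\"older's inequality and \eqref{eq:volume} give
\[
 \int_{\rho\le A^C\ell_*}|u(t)|^{2^*}dw\ge A^{-C},\qquad t\in I.
\]
By Proposition~\ref{prop:morawetz}, $|I|\le A^C(4^k\ell_*^2+k^{-1/2}|I|)$ for all $k\ge1$. Taking $k$ comparable to a large power of $A$, we obtain
\begin{equation}\label{eq:long}
 \ell_*^2\ge\delta|I|,\qquad\delta=\exp(-A^C).
\end{equation}

\emph{Selection of scales.} Suppose that a block $\mathcal J_1$ has at least $(10/\delta)^m$ members. We construct blocks $\mathcal J_1\supset\dots\supset\mathcal J_m$. Given $\mathcal J_i$, let $I_{j_i}$ be its longest member, and remove all members longer than $|I_{j_i}|/4$. By \eqref{eq:long}, at most $4/\delta$ members are removed. The rest form at most $5/\delta$ blocks, and we let $\mathcal J_{i+1}$ be one with the most members. As long as $\#\mathcal J_i\ge10/\delta$, we have $\#\mathcal J_{i+1}\ge(\delta/10)\#\mathcal J_i$. So the construction reaches $\mathcal J_m$.

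Fix $t_*\in I_{j_m}$. By construction and \eqref{eq:long},
\[
 \ell_{j_{i+1}}\le\tfrac12\ell_{j_i},\qquad
 \operatorname{dist}(t_*,I_{j_i})\le\delta^{-1}\ell_{j_i}^2 .
\]

\emph{Counting the scales.} Let $\Theta=A^C/\delta$, with $C$ as in Proposition~\ref{prop:bubble}, and put
\[
 \omega=\sum_{i=1}^m\ell_{j_i}^{-2}\mathbf 1_{B(y_{j_i},\Theta\ell_{j_i})}.
\]
At each point this sum is comparable to its largest term. Hence \eqref{eq:volume} gives $\|\omega\|_{\Q/2}\lesssim\Theta^2m^{2/\Q}$. By Proposition~\ref{prop:bubble} with $K=1/\delta$ and by \eqref{eq:sobolev},
\[
 mA^{-C}\le\int\omega|u(t_*)|^2dw\le\|\omega\|_{\Q/2}\|u(t_*)\|_{2^*}^2\lesssim\Theta^2m^{2/\Q}A^2.
\]
Since $\Q>2$, this forces $m\le\exp(A^C)$. Every block therefore has at most $\exp\exp(A^C)$ members.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defocusing}]
Conservation of energy gives $\|u(t)\|_{\Hd}^2\le2E(u_0)$. Apply Theorem~\ref{thm:apriori} with $A=2+(2E(u_0))^{1/2}$ on each compact subinterval of $(T_-,T_+)$. Proposition~\ref{prop:local}(ii) then gives global existence and scattering.
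\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:focusing}]
By \eqref{eq:sobolev},
\[
 \Q E(f)\ge\frac\Q2S\,\Pot(f)^{2/2^*}-\frac{\Q-2}2\Pot(f).
\]
The right side equals $\Pot_*$ when $\Pot(f)=\Pot_*$. Hence $\Pot(u(t))-\Pot_*$ never vanishes, and by continuity it keeps its sign.

(i) Here $\|u(t)\|_{\Hd}^2=2E(u_0)+\frac2{2^*}\Pot(u(t))\le\Pot_*$. Lemma~\ref{lem:coercive} gives $\Lambda(u(t))\le(1-\gamma)\Pot_*$, so in particular $\gamma\le1$. Apply Theorem~\ref{thm:apriori} with $A=\max\{2,\Pot_*^{1/2},\gamma^{-1}\}$, and then Proposition~\ref{prop:local}(ii).

(ii) We use Glassey's argument \cite{Glassey}. The hypotheses imply $u_0\in L^2$, so $u\in C_tL^2$. Take $h=\ell^2\psi(|x|/\ell)$ and put $m_\ell(t)=\int h|u(t)|^2dw\ge0$. As in Proposition~\ref{prop:local}(iv), we have $m_\ell'=M(u)$. Since $h\lesssim|x|^2$ and $|\nabla h|\lesssim|x|$, both $m_\ell(0)$ and $m_\ell'(0)$ are bounded uniformly in $\ell$.

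By Lemma~\ref{lem:virial} with $\R^N$ in place of $V$, as $\ell\to\infty$,
\[
 m_\ell''\longrightarrow8\big(\|u\|_{\Hd}^2-\Pot(u)\big)
 =\frac{16}\Q\big(\Q E(u_0)-\Pot(u)\big)\le-\frac{16\gamma}\Q\Pot_*,
\]
boundedly on compact time intervals. Consequently, for all $t\in(T_-,T_+)$,
\[
 0\le C_{u_0}(1+|t|)-\frac{8\gamma}\Q\Pot_*t^2.
\]
Hence $(T_-,T_+)$ is bounded.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} B. Amri and M. Sifi, Riesz transforms for Dunkl transform, \emph{Ann. Math. Blaise Pascal} 19 (2012).
\bibitem{ADH} J.-Ph. Anker, J. Dziuba\'nski and A. Hejna, Harmonic functions, conjugate harmonic functions and the Hardy space $H^1$ in the rational Dunkl setting, \emph{J. Fourier Anal. Appl.} 25 (2019).
\bibitem{Bourgain} J. Bourgain, Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case, \emph{J. Amer. Math. Soc.} 12 (1999).
\bibitem{Bui} T. A. Bui, A self-dual Dunkl wavelet frame and Besov--Triebel--Lizorkin spaces, arXiv:2610.27391.
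\bibitem{BHM} T. A. Bui, X. Han and S. Mukherjee, Fractional Leibniz rules for the Dunkl Laplacian in Besov and Triebel--Lizorkin spaces, arXiv:2605.29406.
\bibitem{CH} P.-H. Chung and D. Han, Threshold scattering for the three-dimensional focusing energy-critical nonlinear Schr\"odinger equation, arXiv:2610.10658.
\bibitem{CW} R. R. Coifman and G. Weiss, \emph{Analyse harmonique non-commutative sur certains espaces homog\`enes}, Lecture Notes in Math. 242, Springer, 1971.
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$, \emph{Ann. of Math.} 167 (2008).
\bibitem{Dodson} B. Dodson, Global well-posedness and scattering for the focusing, cubic Schr\"odinger equation in dimension $d=4$, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 52 (2019).
\bibitem{DM} B. Dodson and J. Murphy, A new proof of scattering below the ground state for the non-radial focusing NLS, \emph{Math. Res. Lett.} 25 (2018).
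\bibitem{DH} J. Dziuba\'nski and A. Hejna-{\L}y\.zwa, Higher-order Riesz transforms based on mixed-type derivatives and Sobolev embeddings in the context of Dunkl operators, arXiv:2612.28883.
\bibitem{Glassey} R. T. Glassey, On the blowing up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations, \emph{J. Math. Phys.} 18 (1977).
\bibitem{Grillakis} M. Grillakis, On nonlinear Schr\"odinger equations, \emph{Comm. Partial Differential Equations} 25 (2000).
\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, \emph{Amer. J. Math.} 120 (1998).
\bibitem{KM} C. E. Kenig and F. Merle, Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case, \emph{Invent. Math.} 166 (2006).
\bibitem{KV} R. Killip and M. Visan, The focusing energy-critical nonlinear Schr\"odinger equation in dimensions five and higher, \emph{Amer. J. Math.} 132 (2010).
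\bibitem{KMSS} V. Kumar, S. S. Mondal, I. Sitiraju and M. Song, Strichartz estimates for higher order Schr\"odinger equations with partial regular initial data, arXiv:2508.15670.
\bibitem{Martel} Y. Martel, Blow-up for the nonlinear Schr\"odinger equation in nonisotropic spaces, \emph{Nonlinear Anal.} 28 (1997).
\bibitem{Mejjaoli} H. Mejjaoli, Dispersion phenomena in Dunkl--Schr\"odinger equation and applications, \emph{Serdica Math. J.} 35 (2009).
\bibitem{Rosler} M. R\"osler, Dunkl operators: theory and applications, in Lecture Notes in Math. 1817, Springer, 2003.
\bibitem{RV} E. Ryckman and M. Visan, Global well-posedness and scattering for the defocusing energy-critical nonlinear Schr\"odinger equation in $\R^{1+4}$, \emph{Amer. J. Math.} 129 (2007).
\bibitem{SZ} Q. Su and Z. Zhao, Scattering below the ground state for the three-dimensional focusing energy-critical NLS, arXiv:2609.30228.
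\bibitem{Tao} T. Tao, Global well-posedness and scattering for the higher-dimensional energy-critical nonlinear Schr\"odinger equation for radial data, \emph{New York J. Math.} 11 (2005).
\bibitem{TV} T. Tao and M. Visan, Stability of energy-critical nonlinear Schr\"odinger equations in high dimensions, \emph{Electron. J. Differential Equations} (2005), No.~118.
\bibitem{Velicu} A. Velicu, Sobolev-type inequalities for Dunkl operators, \emph{J. Funct. Anal.} 279 (2020).
\bibitem{Visan} M. Visan, The defocusing energy-critical nonlinear Schr\"odinger equation in higher dimensions, \emph{Duke Math. J.} 138 (2007).
\bibitem{YZL} B. Yang, L. Zhang and B. Liu, Global well-posedness and scattering for defocusing energy-critical inhomogeneous NLS in dimensions $d\ge3$, arXiv:2604.16856.
\end{thebibliography}

\end{document}
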